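\documentclass[12pt, reqno]{amsart}
\usepackage[top=3cm, left=2.5cm, right=2.5cm, bottom=2cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\infdd}{\Rightarrow_{\mathrm{fdd}}}
\newcommand{\td}{\mathbb{T}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of CLTs for dynamic point processes]{A Short Proof of the Central Limit Theorems for Local Functionals of Dynamic Point Processes}
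\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the three central limit theorems of Onaran, Bobrowski and Adler for local functionals of a Poisson system of points that are born, diffuse and die on the flat torus. The slow, moderate and fast regimes all follow from one covariance formula and one bound on joint cumulants, with no use of chaos expansions, Malliavin calculus or Stein's method. The same argument removes a continuity assumption and, in the fast regime, replaces the two upper bounds on the speed by a single weaker condition, which is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Gaussian fluctuations of local statistics of a point process whose points appear, move and disappear over time.

The model is that of Onaran, Bobrowski and Adler \cite{OBA}. The initial configuration is a Poisson process of intensity $n$ on the flat torus $\td$, and further points arrive at the times of a rate $n$ Poisson process, at uniform locations. Every point lives for an exponential time of mean one, during which it performs a Brownian motion with variance parameter $\sigma^2$. All of these ingredients are independent. Writing $\eta_n(t)$ for the configuration at time $t$, the object of study is
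\[
f_n(t)\coloneqq\sum_{\mc Y\subseteq\eta_n(t)}\xi_r(\mc Y),
\]
where $\xi_r$ is supported on $k$-point sets of diameter at most $r$. The standard example is the number of copies of a fixed connected graph in a geometric graph on $\eta_n(t)$.

Three limits are identified in \cite{OBA} as $n\to\infty$ and $r,\sigma\to0$. When $\sigma\ll r$, the standardized process tends to a sum of independent Ornstein--Uhlenbeck processes. When $\sigma$ and $r$ are comparable, the motion damps the covariances of all the summands but one. When $\sigma\gg r$ and the configuration is sufficiently sparse, the time integral of the process tends to Brownian motion. The proof in \cite{OBA} finds the covariance separately in each regime, by splitting Gaussian integrals and estimating lattice sums. It then obtains normality from the Wiener--It\^o chaos expansion and a Malliavin--Stein bound in terms of contractions,\footnote{In the arXiv version of \cite{OBA}, the $L^2$ norm of a contraction is bounded by a product of $L^4$ norms. That inequality is one for probability measures, while the intensity measure there has mass of order $n$. For the contraction $\star_1^1$ of the two-variable kernel $1$ with itself, under a measure of mass $m$, its two sides are $m^2$ and $m$. The present proof bypasses this step.} after checking that the limit is nondegenerate.

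Our main tool is instead an elementary bound on the joint cumulants of $f_n(t_1),\dots,f_n(t_p)$. Such a cumulant is a sum over connected families of $k$-tuples of particles, and we reveal the tuples one at a time. Each tuple after the first contains a particle that has already been seen, and its other $k-1$ members must be close to that particle. A new member costs a factor $nr^d$, and an old one costs the probability that a Brownian bridge lies in a small ball. The resulting bound has two uses. For $p\ge3$ it gives normality in every regime. For $p=2$ it controls the tail of the covariance, so that no separate covariance asymptotics are needed in the fast regime. What remains is a single covariance formula, in which the periodicity of the torus is dealt with by Chebyshev's inequality.

Several of the ingredients have a history. The marked process representation is a small variant of the one in \cite{OBA23,OBA}, and our covariance computation starts, as in \cite{OBA}, by counting shared particles. The cumulant formula for Poisson $U$-statistics is known \cite{LPST,ST}, although we include its short proof. It is applied to static subgraph counts in \cite{LiuPrivault,ST}. Closest to our method is the work of Hazra, Kriukov, Mandjes and Otto \cite{HKMO}, who use it for a dynamic graph whose vertices switch on and off but do not move. Bounding cumulants by products over spanning trees is the principle behind F\'eray's weighted dependency graphs \cite{Feray}, and cumulants of occupation times of Poisson systems of independent walkers were studied by Cox and Griffeath \cite{CG}. What we add is the tree bound for moving particles, Lemma~\ref{treelem}, and the derivation of all three theorems from it.

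Section~\ref{notatsec} states the assumptions and the theorems. Section~\ref{prelimsec} collects three preliminary tools, and Section~\ref{proofsec} contains the proofs. Only textbook results are quoted, and no result of \cite{OBA} is used.

\section{Notation and main results}\label{notatsec}

We identify $\td=\Rd/\zd$, carrying its quotient metric, with the cube $Q\coloneqq[-1/2,1/2)^d$. Fix $k\ge2$. For $0<r\le1$, let $\xi_r$ be a nonnegative measurable function of finite subsets of $\td$, vanishing on sets that do not have exactly $k$ points. When $\xi_r$ is applied to a tuple, it acts on the set of its entries. The following assumptions, taken from \cite{OBA}, are always in force.

\begin{assumption}[Translation and scale invariance]\label{inv}
Each $\xi_r$ is invariant under translations of $\td$, and $\xi_{\alpha r}(0,\alpha\bs y)=\xi_r(0,\bs y)$ for $\bs y\in Q^{k-1}$ and $0<\alpha\le1$.
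\end{assumption}

\begin{assumption}[Localization]\label{loc}
For some $\delta\in(0,1/2)$ and all $r$, we have $\xi_r(\mc Y)=0$ whenever $\diam(\mc Y)>\delta r$.
\end{assumption}

\begin{assumption}[Boundedness]\label{bdd}
$\sup_{r,\mc Y}\xi_r(\mc Y)<\infty$.
\end{assumption}

\begin{assumption}[Feasibility]\label{feas}
$\xi_1(0,\cdot)>0$ on a subset of $Q^{k-1}$ of positive measure.
\end{assumption}

\begin{assumption}[Asymptotics]\label{asym}
The parameters $r=r_n$ and $\sigma=\sigma_n$ tend to $0$, and $n^kr^{d(k-1)}\to\infty$.
\end{assumption}

It is also assumed in \cite{OBA} that $\xi_1$ is continuous almost everywhere. We shall not need this.

The two normalizations of interest are
\[
\bar f_n(t)\coloneqq\frac{f_n(t)-\ex[f_n(t)]}{\sqrt{\var[f_n(t)]}},\qquad
\tilde f_n(t)\coloneqq\frac{\bar f_n(t)}{\sqrt{2M_n}},\qquad\text{where}\quad
M_n\coloneqq\int_0^1\ex[\bar f_n(0)\bar f_n(t)]\,dt .
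\]
To describe the limits, call $\zeta:\mathbb R\to(0,1]$ \emph{admissible} if it is even, positive semi-definite, and decreases on $[0,\infty)$ from $\zeta(0)=1$ to the limit $0$. Take $\bc=(c_1,\dots,c_k)\in[0,\infty)^k$, $\beta>0$ and admissible $\zeta_2,\dots,\zeta_k$, and put $\zeta_1\equiv1$. Let $\mc U_{\bc}$ and $\mc V^\beta_{\bc}$ be the centered stationary Gaussian processes whose covariances at lag $t\ge0$ are, respectively,
\begin{equation}\label{limcov}
\sum_{j=1}^kc_j^2e^{-jt}\qquad\text{and}\qquad\sum_{j=1}^kc_j^2e^{-jt}\zeta_j(\beta t).
\end{equation}
Each is thus a sum of $k$ independent processes with weights $c_j$, and the summands of $\mc U_{\bc}$ are Ornstein--Uhlenbeck processes. We write $\infdd$ for convergence of finite dimensional distributions on $[0,\infty)$, and $x_n\ll y_n$ for $x_n/y_n\to0$.

\begin{theorem}[Slow regime]\label{slow}
Suppose that $\sigma/r\to0$ and $nr^d\to\gamma\in[0,\infty]$. Then
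\[
\bar f_n\ \infdd\ \mc U_{\bc}
\]
for a unit vector $\bc$. We have $c_k=1$ when $\gamma=0$, and $c_1=1$ when $\gamma=\infty$. Otherwise all the $c_j$ are positive.
\end{theorem}

\begin{theorem}[Moderate regime]\label{moderate}
Suppose that $\sigma/r\to\sqrt\beta\in(0,\infty)$ and $nr^d\to\gamma\in[0,\infty]$. Then
\[
\bar f_n\ \infdd\ \mc V_{\bc}^\beta,
\]
with $\bc$ as in Theorem~\ref{slow} and with the admissible functions $\zeta_2,\dots,\zeta_k$ given by \eqref{zetadef}.
\end{theorem}

The convergence of $nr^d$ in $[0,\infty]$ is left implicit in \cite{OBA}. Without it $\bar f_n$ converges only along subsequences; see Remark~\ref{gammarem}.

\begin{theorem}[Fast regime]\label{fast}
Suppose that $\sigma/r\to\infty$, $d(k-1)\ge3$, and
\begin{equation}\label{fastcond}
(nr^d)^{k-1}\ll(r/\sigma)^2 .
\end{equation}
Then, with $B$ a standard Brownian motion,
\[
\Big\{\int_0^t\tilde f_n(s)\,ds:t\ge0\Big\}\ \infdd\ \{B(t):t\ge0\}.
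\]
\end{theorem}

In place of \eqref{fastcond}, the corresponding theorem of \cite{OBA} assumes that
\begin{equation}\label{oldcond}
n\sigma^d=O(1),\qquad nr^d\to0,\qquad \sigma/r\ll(n^kr^{d(k-1)})^{1/4-\epsilon}\ \text{ for some }\epsilon\in(0,1/4).
\end{equation}
Since $(nr^d)^{k-1}=(n\sigma^d)^{k-1}(r/\sigma)^{d(k-1)}$ and $d(k-1)\ge3$, the first of these conditions already implies \eqref{fastcond}. So Theorem~\ref{fast} contains the result of \cite{OBA}. Remark~\ref{sharprem} shows that \eqref{fastcond} cannot be weakened.

\section{Preliminaries}\label{prelimsec}

From now on we abbreviate
\[
a\coloneqq nr^d,\qquad N\coloneqq n^kr^{d(k-1)}=na^{k-1},\qquad\tau\coloneqq(r/\sigma)^2 .
\]
Here $\tau$ is the time a particle needs to travel a distance of order $r$. We fix an arbitrary horizon $T\ge1$, take all times in $[0,T]$, and take $n$ so large that $r\le1/2$ and $\sigma\le1$. The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $d$, $k$, $T$, the family $(\xi_r)$, and the order $p$ of the cumulant under discussion.

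\subsection{Marked process model}
Let $\mathbb W$ be the law of the path
\[
X(t)\coloneqq X(0)+\sigma W(t)\pmod{\zd},\qquad0\le t\le T,
\]
where $X(0)$ is uniform on $\td$ and $W$ is an independent standard Brownian motion in $\Rd$. For every $s$, the point $X(s)$ is uniform and independent of $W$.

A \emph{particle} is a triple $x=(b,\ell,w)$, consisting of a birth time, a lifetime and a path $w:[0,T]\to\td$. It is \emph{alive} at time $t$ if $b\le t<b+\ell$. Let $\nu$ be the product of Lebesgue measure on $[0,T]$ plus a unit atom at $0$, for $b$, with the measure $e^{-\ell}d\ell$ on $(0,\infty)$. Then $\nu$ has mass $1+T$, and for $s\le t$,
\begin{equation}\label{alive}
\nu(\text{alive at $s$ and at $t$})=e^{-t}+\int_0^se^{-(t-b)}\,db=e^{-(t-s)} .
\end{equation}
Let $\mc P$ be a Poisson process of particles with intensity $\mu\coloneqq n\,\nu\otimes\mathbb W$. Because $X(b)$ is uniform and independent of $W$, the positions of the living particles of $\mc P$ evolve as $\eta_n$ does. At any given time they are almost surely distinct. We may therefore take
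\begin{equation}\label{ustat}
f_n(t)=\sum_{\bs x\in\mc P^k_{\neq}}h_t(\bs x),\qquad
h_t(\bs x)\coloneqq\frac1{k!}\,\xi_r\big(w_1(t),\dots,w_k(t)\big)\,\mathbf 1\{x_1,\dots,x_k\text{ alive at }t\},
\end{equation}
where $\mc P^k_{\ne}$ is the set of $k$-tuples of distinct particles. Since $0\le f_n(t)\le C|\mc P|^k$ and $|\mc P|$ is a Poisson variable, all moments are finite, and time integrals commute with moments and cumulants.

\subsection{Counting lemma}
Recall that joint cumulants are multilinear, and are determined recursively by
\begin{equation}\label{momcum}
\ex[F_1\cdots F_p]=\sum_{\mc I}\prod_{I\in\mc I}\cum(F_i:i\in I),
\end{equation}
where $\mc I$ runs over the partitions of $[p]\coloneqq\{1,\dots,p\}$. The cumulant of order two is the covariance, and cumulants of order at least two are unaffected by centering.

A \emph{diagram} is a partition $\pi$ of $[p]\times[k]$ in which no block contains two elements of the same row $\{i\}\times[k]$. Call two rows adjacent if some block meets both, and call $\pi$ \emph{connected} if this graph on the rows is connected. Attach one particle to each of the $|\pi|$ blocks, and let $\bs x_i$ be the $k$-tuple of particles read along row $i$. Given times $t_1,\dots,t_p$, set
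\[
J_\pi\coloneqq\int\prod_{i=1}^ph_{t_i}(\bs x_i)\,d\mu^{|\pi|}.
\]

\begin{lemma}[cf.\ \cite{LPST,ST}]\label{countlem}
We have $\cum\big(f_n(t_1),\dots,f_n(t_p)\big)=\sum_{\pi\ \mathrm{connected}}J_\pi$.
\end{lemma}

\begin{proof}
Expand $\prod_if_n(t_i)$ using \eqref{ustat}, and sort the terms according to which of the $pk$ particles coincide. The possible patterns are the diagrams. The Mecke formula \cite[Theorem~4.4]{LP} states that $\ex\sum_{\bs x\in\mc P^m_{\ne}}H(\bs x)=\int H\,d\mu^m$ for measurable $H\ge0$, and so $\ex\prod_if_n(t_i)=\sum_\pi J_\pi$. A diagram amounts to a partition $\mc I$ of the rows together with a connected diagram on each part, and $J_\pi$ factorizes over the parts. Hence the sums over connected diagrams satisfy the recursion \eqref{momcum}.
\end{proof}

\subsection{Small ball estimate}
Put $q(u)\coloneqq\min\{1,(\tau/|u|)^{d/2}\}$, with $q(0)\coloneqq1$.

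\begin{lemma}\label{balllem}
Let $S\subset[0,T]$ be finite and nonempty, and let $u$ be the distance from $t$ to $S$. The conditional law of $X(t)$ given $(X(s))_{s\in S}$ assigns mass at most $Cq(u)$ to every ball of radius $r$.
\end{lemma}

\begin{proof}
We may assume that $u>\tau$. Fix $s_0\in S$, and condition on the finer information consisting of $X(s_0)$ and the increments $W(s)-W(s_0)$, $s\in S$. As $X(s_0)$ is independent of $W$, the vector $W(t)-W(s_0)$ is then Gaussian with independent coordinates. Their variance is $u$ if all of $S$ lies on one side of $t$. Otherwise it is the Brownian bridge variance $uu'/(u+u')\ge u/2$, where $u\le u'$ are the distances from $t$ to its two neighbors in $S$.

A Gaussian density $\varphi$ on $\mathbb R$ is unimodal, so $\sum_{m\in\mathbb Z}\varphi(z+m)\le1+\max\varphi$ for all $z$. Since $\sigma\sqrt u\le\sqrt T$, the conditional density of $X(t)$ on $\td$ is therefore at most $C(\sigma\sqrt u)^{-d}$. Multiplying by the volume of the ball gives $C(\tau/u)^{d/2}$.
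\end{proof}

\section{Proofs}\label{proofsec}

\subsection{Covariance and cumulant characterization}
We first state the three lemmas from which the theorems follow. Let $g(\bs y)\coloneqq\xi_1(0,\bs y)$ on $Q^{k-1}$, and $g\coloneqq0$ on the rest of $(\Rd)^{k-1}$. Then
\begin{equation}\label{scale}
\xi_r(0,\bs y)=g(\bs y/r),\qquad\bs y\in Q^{k-1}.
\end{equation}
Indeed, this is Assumption~\ref{inv} if $\bs y/r\in Q^{k-1}$, and otherwise both sides vanish, by Assumption~\ref{loc}. For $1\le j\le k$ and $\bs z\in(\Rd)^{j-1}$ define
\[
g_j(\bs z)\coloneqq\int_{(\Rd)^{k-j}}g(\bs z,\bs y)\,d\bs y,\qquad
\kappa_j\coloneqq\int g_j(\bs z)^2\,d\bs z,\qquad
A_j\coloneqq\frac{\kappa_j}{j!\,((k-j)!)^2},
\]
where an integral over no variables is just its integrand. Each $g_j$ is bounded and vanishes outside $Q^{j-1}$, and $\kappa_j>0$ by Assumption~\ref{feas}. With $Z_1,\dots,Z_k$ independent standard Gaussian vectors in $\Rd$, let $\bs G_j\coloneqq(Z_2-Z_1,\dots,Z_j-Z_1)$ and
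\begin{equation}\label{zetadef}
\zeta_j(s)\coloneqq\frac1{\kappa_j}\,\ex\int g_j(\bs z)\,g_j\big(\bs z+\sqrt{|s|}\,\bs G_j\big)\,d\bs z .
\end{equation}
In particular $\zeta_1\equiv1$.

\begin{lemma}\label{covlem}
The functions $\zeta_2,\dots,\zeta_k$ are continuous and admissible. Neither $V_n\coloneqq\var[f_n(s)]$ nor $R_n(t)\coloneqq\ex[\bar f_n(s)\bar f_n(s+t)]$, $t\ge0$, depends on $s$, and
\[
V_n=N\sum_{j=1}^kA_ja^{k-j},\qquad
R_n(t)=\sum_{j=1}^k\lambda_{j,n}\,e^{-jt}\zeta_j(t/\tau)+O(\sigma^2),
\]
where $\lambda_{j,n}\coloneqq A_ja^{k-j}\big/\sum_{l=1}^kA_la^{k-l}$.
\end{lemma}

\begin{lemma}\label{treelem}
Let $\psi(u)\coloneqq a^{k-1}+q(u)^{k-1}$. For $p\ge2$ and any times $t_1,\dots,t_p$,
\[
0\le\cum\big(f_n(t_1),\dots,f_n(t_p)\big)\le CN\sum_{\Gamma}\prod_{\{i,l\}\in\Gamma}\psi(t_i-t_l),
\]
where $\Gamma$ runs over the edge sets of trees with vertex set $[p]$.
\end{lemma}

These two lemmas hold in every regime. The third is a consequence of them, and concerns $Y_n(t)\coloneqq\int_0^t\tilde f_n(s)\,ds$.

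\begin{lemma}\label{intlem}
Under the hypotheses of Theorem~\ref{fast},
\[
M_n/\tau\to\int_0^\infty\zeta_k(s)\,ds\in(0,\infty)\qquad\text{and}\qquad\ex[Y_n(s)Y_n(t)]\to\min\{s,t\}.
\]
\end{lemma}

\subsection{Covariance for all regimes}

\begin{proof}[Proof of Lemma~\ref{covlem}]
Let $j\ge2$, and let $\widehat g_j$ be the unitary Fourier transform of $g_j$. By Plancherel's theorem,
\[
\zeta_j(s)=\int\exp\Big(-\frac{|s|}2\var[\bs\omega\cdot\bs G_j]\Big)\,\frac{|\widehat g_j(\bs\omega)|^2}{\kappa_j}\,d\bs\omega ,
\]
and $|\widehat g_j|^2/\kappa_j$ is a probability density. Since $\var[\bs\omega\cdot\bs G_j]\ge\|\bs\omega\|^2$, this exhibits $\zeta_j$ as a mixture of the functions $e^{-\theta|s|}$ with $\theta>0$. These are continuous and admissible, and hence so is $\zeta_j$.

Now apply Lemma~\ref{countlem} with $p=2$ and times $s$ and $s+t$. In a connected diagram the two rows share $j\ge1$ particles, and there are $j!\binom kj^2$ such diagrams. By \eqref{alive}, birth times and lifetimes contribute $e^{-t}$ for each shared particle and $1$ for each of the others. The unshared particles have independent uniform positions. By translation invariance and \eqref{scale}, integrating them out turns each factor $\xi_r$ into $r^{d(k-j)}g_j(\bs z/r)$, where $\bs z\in Q^{j-1}$ lists the positions of the shared particles relative to the first of them. At time $s$ this vector is uniform, and by time $s+t$ it has received an independent increment distributed as $\sigma\sqrt t\,\bs G_j$. Writing $[\,\cdot\,]$ for reduction modulo $1$ into $Q^{j-1}$, we obtain
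\begin{equation}\label{exactcov}
\cov[f_n(s),f_n(s+t)]=\sum_{j=1}^k\frac{n^{2k-j}r^{2d(k-j)}e^{-jt}}{j!\,((k-j)!)^2}\;
\ex\int_{Q^{j-1}}g_j\Big(\frac{\bs z}r\Big)g_j\Big(\frac{[\bs z+\sigma\sqrt t\,\bs G_j]}r\Big)d\bs z ,
\end{equation}
which does not depend on $s$.

The first factor of the integrand vanishes unless every coordinate of $\bs z$ is at most $r/2\le1/4$ in absolute value. So the brackets have no effect unless $\sigma\sqrt t\,\|\bs G_j\|\ge1/4$, an event of probability $O(\sigma^2t)$ by Chebyshev's inequality. Deleting them therefore changes the expected integral by $O(r^{d(j-1)}\sigma^2t)$. Once they are deleted, the substitution $\bs z\to r\bs z$ turns it into $r^{d(j-1)}\kappa_j\zeta_j(t/\tau)$. As $n^{2k-j}r^{d(2k-j-1)}=Na^{k-j}$, it follows that
\[
\cov[f_n(s),f_n(s+t)]=N\sum_{j=1}^kA_ja^{k-j}e^{-jt}\big(\zeta_j(t/\tau)+O(\sigma^2t)\big).
\]
Setting $t=0$ gives $V_n$, and dividing by $V_n$ gives $R_n$.
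\end{proof}

\subsection{Regime independent bound for the cumulants}

\begin{proof}[Proof of Lemma~\ref{treelem}]
Each $J_\pi$ is nonnegative and the number of diagrams depends only on $p$ and $k$. By Lemma~\ref{countlem}, it thus suffices to bound $J_\pi$ for one connected diagram $\pi$. Renumber the rows, along with their times, so that every row after the first shares a particle with an earlier row. Give the $|\pi|$ particles independent paths with law $\mathbb W$, and let $E_i$ be the event that, at time $t_i$, the $k$ particles of row $i$ are within distance $r$ of one another. Dropping the requirement that particles be alive, and using Assumptions~\ref{loc} and~\ref{bdd}, we have
\begin{equation}\label{Jbound}
J_\pi\le Cn^{|\pi|}\,\pr[E_1\cap\dots\cap E_p].
\end{equation}
We assign the factor $n$ of each particle to the first row in which that particle appears. The first row then contributes $n^k\,\pr[E_1]\le CN$.

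Let $i\ge2$, and suppose that row $i$ consists of $j\ge1$ old particles, which appear in earlier rows, and $k-j$ new ones. Let $\mc F_i$ be generated by the positions, at the times $t_1,\dots,t_{i-1}$, of all particles of the earlier rows. Then $E_1,\dots,E_{i-1}\in\mc F_i$, and the paths remain independent given $\mc F_i$. Condition further on the position at time $t_i$ of one old particle of row $i$. For $E_i$ to occur, the other $k-1$ particles must lie in the ball of radius $r$ around this position. A new particle is uniform, and does so with probability at most $Cr^d$. By Lemma~\ref{balllem}, an old one does so with probability at most $Cq(u_i)$, where $u_i\coloneqq\min_{l<i}|t_i-t_l|$. Hence row $i$ contributes
\[
n^{k-j}\,\pr[E_i\mid\mc F_i]\le Ca^{k-j}q(u_i)^{j-1}\le C\max\{a,q(u_i)\}^{k-1}\le C\psi(u_i).
\]
Using this in \eqref{Jbound} for $i=p,p-1,\dots,2$ gives $J_\pi\le CN\prod_{i=2}^p\psi(u_i)$. Finally, join each $i\ge2$ to an index $l<i$ with $|t_i-t_l|=u_i$. These edges form a tree on $[p]$, which proves the lemma.
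\end{proof}

\subsection{Covariance of the integrated process in the fast regime}

\begin{proof}[Proof of Lemma~\ref{intlem}]
Here $\tau\to0$ and $a^{k-1}\ll\tau$, so $a\to0$ and $\lambda_{k,n}\to1$. Lemma~\ref{covlem} then gives $R_n(\tau s)\to\zeta_k(s)$ for every $s\ge0$. Since $V_n\ge cN$ and $d(k-1)\ge3$, Lemma~\ref{treelem} with $p=2$ gives
\[
0\le R_n(\tau s)\le C\big(a^{k-1}+\min\{1,s^{-3/2}\}\big),\qquad0\le s\le T/\tau .
\]
In the limit, $\zeta_k(s)\le C\min\{1,s^{-3/2}\}$, so that $K\coloneqq\int_0^\infty\zeta_k(s)\,ds\in(0,\infty)$. For fixed $u\in(0,T]$ and $L\ge1$, and all large $n$, the same bound shows that
\[
\frac1\tau\int_0^uR_n(v)\,dv=\int_0^LR_n(\tau s)\,ds+O\big(a^{k-1}/\tau+L^{-1/2}\big).
\]
Letting $n\to\infty$ and then $L\to\infty$, we see that the left side tends to $K$, whatever the value of $u$. The case $u=1$ is the first claim. Next, for $s\le t$,
\[
\var[Y_n(t)-Y_n(s)]=\int_0^{t-s}\Big(\frac1{M_n}\int_0^uR_n(v)\,dv\Big)du\ \to\ t-s,
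\]
because the expression in parentheses tends to $1$ for each $u>0$, and lies between $0$ and its value at $u=T$. As $Y_n(0)=0$, the second claim follows by polarization.
\end{proof}

\subsection{Finite dimensional distributions}
We use the method of moments in the following form. Suppose that the covariance matrices of a sequence of centered random vectors converge to $\Sigma$, and that every joint cumulant of order $p\ge3$ of their coordinates, repetitions allowed, tends to zero. Then the vectors converge in law to the centered Gaussian vector with covariance $\Sigma$, which may be singular. Indeed, by \eqref{momcum} the moments of every linear combination converge to the Gaussian ones, so the moment convergence theorem and the Cram\'er--Wold device apply \cite[Theorems~30.2 and~29.4]{Bill}.

\begin{proof}[Proof of Theorems~\ref{slow} and~\ref{moderate}]
Put $\beta\coloneqq0$ in the slow regime, so that $1/\tau\to\beta$ in both cases. Since $a\to\gamma$, the limits $c_j^2\coloneqq\lim_n\lambda_{j,n}$ exist and sum to one. We have $c_k=1$ if $\gamma=0$, and $c_1=1$ if $\gamma=\infty$. In the remaining case,
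\begin{equation}\label{weights}
c_j^2=\frac{A_j\gamma^{-j}}{\sum_{l=1}^kA_l\gamma^{-l}}>0 .
\end{equation}
By Lemma~\ref{covlem}, $R_n(t)\to\sum_jc_j^2e^{-jt}\zeta_j(\beta t)$, which is the required covariance in \eqref{limcov}.

Moreover, $\psi\le1+a^{k-1}$ and $V_n\ge cN(1+a^{k-1})$. So, for $p\ge3$, Lemma~\ref{treelem} gives
\[
0\le\cum\big(\bar f_n(t_1),\dots,\bar f_n(t_p)\big)\le\frac{CN(1+a^{k-1})^{p-1}}{\big(N(1+a^{k-1})\big)^{p/2}}=C\Big(\frac1N+\frac1n\Big)^{p/2-1}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fast}]
By Lemma~\ref{intlem}, the covariances of $Y_n$ converge to those of $B$. Since $d(k-1)\ge3$, we have $\int_{-T}^T\psi(u)\,du\le C(a^{k-1}+\tau)$. Integrate the bound of Lemma~\ref{treelem} over $[0,T]^p$, removing the leaves of each tree one at a time. For $p\ge2$ this yields
\begin{equation}\label{intcum}
0\le\cum\big(Y_n(t_1),\dots,Y_n(t_p)\big)\le\frac{CN(a^{k-1}+\tau)^{p-1}}{(V_nM_n)^{p/2}} .
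\end{equation}
For large $n$ we have $a^{k-1}\le\tau$ by \eqref{fastcond}, and $V_nM_n\ge cN\tau$ by Lemmas~\ref{covlem} and~\ref{intlem}. The right side is then at most $C(\tau/N)^{p/2-1}$, which tends to zero for $p\ge3$.
\end{proof}

The proofs are now complete. We end with two remarks on the hypotheses.

\begin{remark}\label{gammarem}
Either covariance in \eqref{limcov}, multiplied by $e^t$, tends to $c_1^2$ as $t\to\infty$. By \eqref{weights}, $c_1^2$ increases strictly from $0$ to $1$ as $\gamma$ runs through $[0,\infty]$. Distinct limit points of $nr^d$ thus give distinct subsequential limits of $\bar f_n$, so the convergence of $nr^d$ is necessary in Theorems~\ref{slow} and~\ref{moderate}.
\end{remark}

\begin{remark}\label{sharprem}
Given the other hypotheses of Theorem~\ref{fast}, condition \eqref{fastcond} is necessary. If it fails, pass to a subsequence along which $a^{k-1}/\tau$ is bounded away from zero, and take $T=2$. The term $j=1$ of \eqref{exactcov} gives $V_nR_n(t)\ge A_1Na^{k-1}e^{-t}$. Together with Lemma~\ref{treelem} for $p=2$, this shows that $V_nM_n$ has exact order $Na^{k-1}$. Hence $\cov[Y_n(1),Y_n(2)-Y_n(1)]$ stays away from zero. By \eqref{intcum} with $p=2$ and $p=4$, the fourth moments of $Y_n(1)$ and $Y_n(2)$ are bounded. So any limit has correlated increments, and is not a Brownian motion.

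It is suggested in \cite{OBA} that the upper bounds on $\sigma/r$ and on $n\sigma^d$ in \eqref{oldcond} may be inessential. Theorem~\ref{fast} shows that the bound on $\sigma/r$ can be dropped and that the bound on $n\sigma^d$ can be relaxed. The latter cannot simply be dropped: for $d=3$, $k=2$, $r=n^{-2/5}$ and $\sigma=n^{-3/10}$, all the other hypotheses of \cite{OBA} on the parameters hold, but $a^{k-1}=\tau$.
\end{remark}

\end{document}
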